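\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=20truemm]{geometry}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\vare}{\varepsilon}
\allowdisplaybreaks

\title{A short proof of the quenched asymptotics of the maximum\\
of the Gaussian interface model in random external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the lattice Gaussian free field on $[-N,N]^d\cap\Zd$, $d\geq5$,
coupled to an i.i.d.\ symmetric external field. Sakagawa determined the
leading order of its maximum in terms of the tail of the external field.
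We give a short, elementary proof of his theorem which treats all tail
regimes at once. It rests on H\"older's inequality and on a truncation of
the disorder at a level that depends on the distance from the observed site
but not on $N$. The proof also shows that the upper bound holds for almost
every realization of the disorder in all regimes, including those where it
had been obtained only in probability.
\end{abstract}

\begin{center}{\small\bfseries Key words}
{\small Random interfaces, Gaussian free fields, quenched disorder,
extreme values.}
\end{center}

2020 Mathematics Subject Classification; 82B24, 82B44, 60K35, 60G70.

\section{Introduction}
\subsection{Model and result}

An interface in a disordered medium can reach a large height through a
thermal fluctuation, through the force exerted by the medium, or through
both. For the Gaussian effective interface model in high dimensions,
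Sakagawa \cite{S} found how these effects determine the maximal height.
The aim of this paper is to give a simpler proof of his result.

We begin with the model. Let $\Lambda_N=[-N,N]^d\cap\Zd$, and let $\Delta_N$
be the Dirichlet Laplacian,
$\Delta_N\phi(x)=\frac1{2d}\sum_{y:|y-x|=1}(\phi(y)-\phi(x))$ for
$x\in\Lambda_N$, where $\phi\in\mathbb{R}^{\Lambda_N}$ is extended by $0$
outside $\Lambda_N$. The energy of a height configuration $\phi$ is
\[
H_N(\phi)=\frac1{4d}\sum_{\{x,y\}:|x-y|=1}(\phi(x)-\phi(y))^2
=\frac12\langle\phi,(-\Delta_N)\phi\rangle ,
\]
with $\langle\cdot,\cdot\rangle$ the scalar product of $\ell^2(\Lambda_N)$.
Given an external field $\eta=\{\eta(x)\}_{x\in\Zd}$, the Gibbs measure is
the probability measure
\[
\mu_N^\eta(d\phi)=\frac1{Z_N^\eta}
\exp\bigl\{-H_N(\phi)+\langle\eta,\phi\rangle\bigr\}
\prod_{x\in\Lambda_N}d\phi(x).
\]
For $\eta\equiv0$ we write $\mu_N$. This is the lattice Gaussian free field,
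whose covariance $G_N=(-\Delta_N)^{-1}$ is the Green function of the simple
random walk killed on leaving $\Lambda_N$. For $d\geq3$, let $g(x)$ be the
expected number of visits to $x$ of the unkilled walk started at $0$, and
put $G^*=g(0)$.

Under $\mu_N$ with $d\geq3$, the maximum grows like $\sqrt{2dG^*\log N}$ and
has Gumbel fluctuations (cf.~\cite{CCH}). For independent random $\eta$,
Dario, Harel and Peled \cite{DHP} showed that the height is localized when
$d\geq5$ and delocalized when $d\leq4$; we refer to their paper for the
history of the model. The maximum in the localized case was studied in
\cite{S} for i.i.d.\ symmetric $\eta$, with law $\Pb$ and expectation $\Eb$,
under one of the following conditions:
\begin{align*}
(A_\alpha):&\quad \lim_{r\to\infty}r^{-\alpha}\log\Pb(\eta(0)\geq r)=-c_\alpha,
\quad\text{where }\alpha\in(0,2]\text{ and }c_\alpha\in(0,\infty),\\
(\widetilde A):&\quad \lim_{r\to\infty}r^{-2}\log\Pb(\eta(0)\geq r)=-\infty .
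\end{align*}
Under $(\widetilde A)$ we set $\alpha=2$. In all cases we write
$t_N=(\log N)^{1/\alpha}$.

\begin{theorem}\label{thm}
Let $d\geq5$, and let $\{\eta(x)\}_{x\in\Zd}$ be i.i.d.\ and symmetric,
satisfying $(A_\alpha)$ or $(\widetilde A)$. For $\alpha>1$ put
$G^*_{(\alpha)}=\sum_{x\in\Zd}g(x)^{\frac{\alpha}{\alpha-1}}$, and let
\begin{equation}\label{M}
M^*=\begin{cases}
(\frac d{c_\alpha})^{\frac1\alpha}G^*
&\text{under }(A_\alpha),\ 0<\alpha\leq1,\\
(\frac d{c_\alpha})^{\frac1\alpha}(G^*_{(\alpha)})^{\frac{\alpha-1}{\alpha}}
&\text{under }(A_\alpha),\ 1<\alpha<2,\\
(2dG^*+\frac d{c_2}G^*_{(2)})^{\frac12}&\text{under }(A_2),\\
(2dG^*)^{\frac12}&\text{under }(\widetilde A).
\end{cases}
\end{equation}
Then for every $\vare>0$,
\begin{align}
\lim_{N\to\infty}\mu_N^\eta\Bigl(\max_{x\in\Lambda_N}\phi(x)\geq(M^*-\vare)t_N\Bigr)
&=1,\quad\Pb\text{-a.s.},\label{lower}\\
\lim_{N\to\infty}\mu_N^\eta\Bigl(\max_{x\in\Lambda_N}\phi(x)\leq(M^*+\vare)t_N\Bigr)
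&=1,\quad\Pb\text{-a.s.}\label{upper}
\end{align}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{S} asserts \eqref{lower} in all cases, \eqref{upper}
under $(\widetilde A)$ and under $(A_2)$ with $2dG^*>G^*_{(2)}/c_2$, and, in
all cases,
\[
\lim_{N\to\infty}\Pb\Bigl(\mu_N^\eta\bigl(\max_{x\in\Lambda_N}\phi(x)
\leq(M^*+\vare)t_N\bigr)\geq1-\vare'\Bigr)=1,\qquad\vare,\vare'>0 .
\]
The last statement follows from \eqref{upper}, because almost sure
convergence implies convergence in probability. So Theorem \ref{thm}
contains that theorem, and it removes the restriction on \eqref{upper}.
\end{remark}

\subsection{On the result and strategy of the proof}\label{strategy}

Completing the square shows that $\mu_N^\eta$ is the law of $\phi+m_N^\eta$,
where $\phi$ has law $\mu_N$ and
\begin{equation}\label{mean}
m_N^\eta(x)=\sum_{y\in\Lambda_N}G_N(x,y)\eta(y).
\end{equation}

The four lines of \eqref{M} are instances of a single formula. Let
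$q=\frac\alpha{\alpha-1}$ if $\alpha>1$ and $q=\infty$ if $\alpha\leq1$, so
that $q\geq2$. Write $\|u\|_p=(\sum_i|u_i|^p)^{1/p}$ for $0<p<\infty$ and
$\|u\|_\infty=\sup_i|u_i|$. We have H\"older's inequality
\begin{equation}\label{holder}
\sum_i|a_iu_i|\leq\|a\|_q\|u\|_\alpha ,
\end{equation}
which for $\alpha\leq1$ follows from $\|u\|_1\leq\|u\|_\alpha$. Say that a
symmetric random variable $X$ has \emph{scale} $a\in[0,\infty)$ if
\[
\lim_{r\to\infty}r^{-\alpha}\log P(X\geq r)=-a^{-\alpha},
\qquad\text{where }0^{-\alpha}=\infty .
\]
In that case $\lambda X$ has scale $\lambda a$ for $\lambda\geq0$, and
integration of the tail gives
\begin{equation}\label{moment}
E\bigl[(1+|X|)^n e^{(|X|/b)^\alpha}\bigr]<\infty
\qquad\text{for all }b>a,\ n\geq0 .
\end{equation}
The variable $\eta(0)$ has scale $s$, where $s=c_\alpha^{-1/\alpha}$ under
$(A_\alpha)$ and $s=0$ under $(\widetilde A)$. A centered Gaussian variable
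of variance $v$ has scale $\sigma(v)$, where $\sigma(v)=\sqrt{2v}$ if
$\alpha=2$ and $\sigma(v)=0$ if $\alpha<2$. Since $\|g\|_\infty=G^*$, each
line of \eqref{M} reads
\begin{equation}\label{M2}
M^*=d^{1/\alpha}\,\bigl\|\bigl(\sigma(G^*),\ s\|g\|_q\bigr)\bigr\|_q ,
\end{equation}
the outer norm being taken in $\mathbb{R}^2$. We work only with this
expression.

The main step is to split the sum \eqref{mean} according to whether
$|\eta(y)|$ exceeds $\theta|y-x|^{1/4}$, with $\theta$ small. The terms below
this level are negligible by Hoeffding's inequality. By \eqref{holder}, the
others contribute at most $\|g\|_q$ times the $\ell^\alpha$-norm of the
corresponding values of $\eta$. That norm does not involve $N$, and it has
the same exponential integrability as a single $\eta(y)$. The upper bound
\eqref{upper} then follows from Markov's inequality. For the lower bound we
cut $\Lambda_N$ into boxes of a fixed size and select the box whose own
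disorder and own free field produce the highest center. The Gaussian field
coming from outside the boxes is independent of this selection. It therefore
has to be controlled at only one site, where Chebyshev's inequality suffices.

\subsection{Discussion}

\noindent{\em Comparison with the earlier proof}:
The only earlier proof we know is that of \cite{S}. There the weighted sums
are estimated separately for $\alpha<1$, $\alpha=1$, $1<\alpha\leq2$ and
$(\widetilde A)$, using truncated exponential moments and Kasahara's
Tauberian theorem. The maximum is then treated by methods from entropic
repulsion above a random wall (cf.~\cite{BG}). The lower bound uses several
events on the density of high sites, together with large deviation bounds.
The upper bound uses a count of the high points of $m_N^\eta$, a
discretization of their heights and the FKG inequality. None of these steps
is needed below.

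\medskip
\noindent{\em Sources of the ideas}:
From \cite{S} we keep the representation \eqref{mean}, the approximation of
$m_N^\eta$ by finite range sums on a sublattice, and the passage from
annealed to quenched bounds by summability, for which see also \cite{BG}.
Lemma \ref{lem:low} is the product bound used in \cite{S} for
$1<\alpha\leq2$. Evaluating a sum of two independent fields at the maximizer
of one of them is a standard companion of the Markov property; see
Bolthausen, Deuschel and Zeitouni \cite[Lemma 1]{BDZ}. The role of the dual
norm of the weights in the extremes of moving averages goes back at least to
Rootz\'en \cite{R}. Bounding a weighted sum by a sub-Gaussian term plus a
H\"older term is in the spirit of Montgomery-Smith \cite{MS} and Gluskin and
Kwapie\'n \cite{GK}. Sharp logarithmic tail estimates for weighted sums with
$\alpha<1$ appear in \cite{GRR} and \cite{A}. No result from these papers is
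assumed here. What we add is the truncation of Lemma \ref{lem:key} and the
resulting common treatment of all cases.

\bigskip
Section 2 contains two lemmas on weighted sums, and Section 3 deduces
Theorem \ref{thm}. From now on the assumptions of the theorem are in force,
$I(\cdot)$ denotes an indicator, and $C$ is a finite deterministic constant,
independent of $N$ and of the sites, whose value may vary.

\section{Weighted sums of i.i.d.\ random variables}

We quote two classical estimates.

\begin{prop}\label{prop}
\begin{enumerate}[$(i)$]
\item {\rm(\cite[Theorem 1.5.4]{L})} For $d\geq3$ and $z\in\Zd$, we have
$g(z)\leq C(1+|z|)^{2-d}$.
\item {\rm(Hoeffding \cite[Theorem 2]{H})} If $X_1,\dots,X_n$ are independent
and centered, $|X_i|\leq b_i$ and $\sum_ib_i^2\leq v$, then
$P(|\sum_iX_i|\geq t)\leq2e^{-t^2/(2v)}$ for $t>0$.
\end{enumerate}
\end{prop}

Since $d\geq5$, part $(i)$ gives
\begin{equation}\label{sum}
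\sum_{z\in\Zd}g(z)^2|z|^{1/2}\leq C\sum_{r\geq1}r^{\frac72-d}<\infty .
\end{equation}
Let $g_L(z)=G_L(0,z)$ for $z\in\Lambda_L$, and $g_L(z)=0$ otherwise. The
Green function increases with the domain, so for $x,y\in\Lambda_N$,
\begin{equation}\label{mono}
0\leq G_N(x,y)\leq g(y-x),\qquad\text{and}\qquad
G_N(x,y)\geq g_L(y-x)\ \text{ if }x+\Lambda_L\subset\Lambda_N .
\end{equation}
Moreover $g_L\uparrow g$ pointwise, and $\|g\|_2<\infty$ by \eqref{sum}. Hence
\begin{equation}\label{approx}
\|g-g_L\|_q\leq\|g-g_L\|_2\to0\qquad\text{as }L\to\infty .
\end{equation}

The first lemma controls the weighted sums in all volumes by one random
field.

\begin{lemma}\label{lem:key}
Let $a>s$ and $\delta>0$. There are nonnegative random variables
$\{W(x)\}_{x\in\Zd}$, which are functions of $\eta$, with the following
properties.
\begin{enumerate}[$(i)$]
\item $\Pb$-a.s., $\sum_{x\in\Lambda_N}e^{W(x)^\alpha}\leq N^{d+o(1)}$ as
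$N\to\infty$. In particular,
$\max_{x\in\Lambda_N}W(x)\leq(d^{1/\alpha}+o(1))t_N$.
\item Let $k$ and $K_N$, $N\geq1$, be deterministic functions such that
$0\leq k\leq g$ on $\Zd$ and $|K_N(x,y)|\leq k(y-x)$ for $x,y\in\Lambda_N$.
Then $\Pb$-a.s., for all large $N$ and every $x\in\Lambda_N$,
\[
\Bigl|\sum_{y\in\Lambda_N}K_N(x,y)\eta(y)\Bigr|\leq a\|k\|_qW(x)+\delta t_N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(z)=\theta|z|^{1/4}$. By \eqref{sum} we can fix $\theta>0$ so small
that $\sum_zg(z)^2\rho(z)^2\leq\frac{\delta^2}{2(d+2)}$. Define
\[
W(x)=\frac1a\Bigl(\sum_{y\in\Zd}|\eta(y)|^\alpha
I\bigl(|\eta(y)|>\rho(y-x)\bigr)\Bigr)^{1/\alpha}.
\]

$(i)$ For $r\geq0$, at most $C(1+r)^{4d}$ sites $z$ satisfy $\rho(z)<r$.
Using independence, monotone convergence, $1+u\leq e^u$ and \eqref{moment},
we get, for every $x$,
\begin{align*}
\Eb\bigl[e^{W(x)^\alpha}\bigr]
&\leq\prod_{z\in\Zd}\Bigl(1+\Eb\bigl[e^{(|\eta(0)|/a)^\alpha}
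I(|\eta(0)|>\rho(z))\bigr]\Bigr)\\
&\leq\exp\Bigl\{C\,\Eb\bigl[(1+|\eta(0)|)^{4d}e^{(|\eta(0)|/a)^\alpha}\bigr]\Bigr\}
<\infty .
\end{align*}
So for each rational $\gamma>0$ the variable
$T_\gamma=\sum_{x\in\Zd}(1+|x|)^{-d-\gamma}e^{W(x)^\alpha}$ has finite mean,
and is finite $\Pb$-a.s. The claim follows from
$\sum_{x\in\Lambda_N}e^{W(x)^\alpha}\leq(1+\sqrt d\,N)^{d+\gamma}T_\gamma$.

$(ii)$ By \eqref{holder}, the terms with $|\eta(y)|>\rho(y-x)$ contribute at
most $a\|k\|_qW(x)$ in absolute value. The remaining part is
\[
S_N(x)=\sum_{y\in\Lambda_N}K_N(x,y)\eta(y)I\bigl(|\eta(y)|\leq\rho(y-x)\bigr).
\]
Its terms are independent, centered by symmetry, and bounded in absolute
value by $g(y-x)\rho(y-x)$. For $N\geq3$ we have $t_N^2\geq\log N$, so
Proposition \ref{prop} $(ii)$ and the choice of $\theta$ give
\[
\Pb\bigl(|S_N(x)|\geq\delta t_N\bigr)\leq2e^{-(d+2)t_N^2}\leq2N^{-d-2}.
\]
This is summable over all pairs $(N,x)$ with $x\in\Lambda_N$, and the
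Borel--Cantelli lemma finishes the proof.
\end{proof}

The second lemma comes from the case of equality in \eqref{holder}.

\begin{lemma}\label{lem:low}
Let $X_1,\dots,X_n$ be independent symmetric random variables with scales
$a_1,\dots,a_n$, and suppose that $A=\|(a_1,\dots,a_n)\|_q>0$. Then, as
$r\to\infty$,
\[
P(X_1+\dots+X_n\geq r)\geq\exp\bigl\{-(1+o(1))(r/A)^\alpha\bigr\}.
\]
\end{lemma}

\begin{proof}
If $q<\infty$, let $u_i=(a_i/A)^{q-1}$. If $q=\infty$, let $u$ be the
indicator of one index $i$ with $a_i=A$. In both cases $\sum_iu_i^\alpha=1$,
$\sum_ia_iu_i=A$, and $a_i>0$ whenever $u_i>0$. Therefore
\[
P(X_1+\dots+X_n\geq r)\geq\prod_{i=1}^nP(X_i\geq a_iu_ir/A).
\]
A factor with $u_i=0$ is at least $\frac12$ by symmetry. A factor with
$u_i>0$ equals $\exp\{-(1+o(1))u_i^\alpha(r/A)^\alpha\}$ by the definition of
the scale. Multiplying these gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm}}

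Recall that $\mu_N^\eta$ is the law of $\phi+m_N^\eta$ under $\mu_N$.
Probabilities and expectations under $\mu_N$ are taken with $\eta$ fixed.

\subsection{Lower bound of the maximum}

We may assume that $0<\vare<M^*$. Put $b=M^*-\vare/3$ and
\[
M_L=d^{1/\alpha}\bigl\|\bigl(\sigma(g_L(0)),\ s\|g_L\|_q\bigr)\bigr\|_q .
\]
By \eqref{M2} and \eqref{approx}, we can fix $L$ such that
\begin{equation}\label{L}
M_L>b\qquad\text{and}\qquad(s+1)d^{1/\alpha}\|g-g_L\|_q<\vare/6 .
\end{equation}
For $N>L$ let $\Gamma_N=\Lambda_{N-L}\cap(2L+2)\Zd$, so that
$|\Gamma_N|=N^{d+o(1)}$. The boxes $x+\Lambda_L$, $x\in\Gamma_N$, are
disjoint subsets of $\Lambda_N$, and no edge joins two of them. Let $U$ be
their union.

Write $\phi=\xi+h$, where $h$ is harmonic in $U$ and equals $\phi$ outside
$U$. Since $\xi$ vanishes outside $U$ and $\Delta_Nh$ vanishes in $U$, we
have $H_N(\phi)=H_N(\xi)+H_N(h)$, and $H_N(\xi)$ is a sum over the boxes.
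This gives the usual Markov property: under $\mu_N$ the centered Gaussian
fields $\xi$ and $h$ are independent, and the restrictions of $\xi$ to the
boxes are independent translated copies of $\mu_L$. In particular,
$\{\xi(x)\}_{x\in\Gamma_N}$ are i.i.d.\ with law $\mathcal N(0,g_L(0))$, and
$E^{\mu_N}[h(x)^2]\leq G_N(x,x)\leq G^*$.

For $x\in\Gamma_N$ we decompose
\begin{equation}\label{dec}
\phi(x)+m_N^\eta(x)=Y(x)+R(x)+h(x),
\end{equation}
where
\[
Y(x)=\xi(x)+\sum_{z\in\Lambda_L}g_L(z)\eta(x+z),\qquad
R(x)=\sum_{y\in\Lambda_N}\bigl(G_N(x,y)-g_L(y-x)\bigr)\eta(y).
\]
We take the three terms in turn.

Under $\Pb\otimes\mu_N$ the variables $\{Y(x)\}_{x\in\Gamma_N}$ are i.i.d.,
and their law does not depend on $N$. Each is a finite sum of independent
symmetric variables whose vector of scales has $q$-norm $d^{-1/\alpha}M_L$.
Lemma \ref{lem:low} gives
$p_N:=\Pb\otimes\mu_N(Y(0)\geq bt_N)\geq N^{-d(b/M_L)^\alpha+o(1)}$. As
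$b<M_L$, there is $\lambda>0$ such that, for all large $N$,
\[
\Eb\Bigl[\mu_N\Bigl(\max_{x\in\Gamma_N}Y(x)<bt_N\Bigr)\Bigr]
=(1-p_N)^{|\Gamma_N|}\leq e^{-N^\lambda}.
\]
These expectations are summable in $N$, and hence
\begin{equation}\label{Y}
\lim_{N\to\infty}\mu_N\Bigl(\max_{x\in\Gamma_N}Y(x)<bt_N\Bigr)=0,
\quad\Pb\text{-a.s.}
\end{equation}

Next apply Lemma \ref{lem:key} with $a=s+1$, $\delta=\vare/6$, $k=g-g_L$ and
$K_N(x,y)=(G_N(x,y)-g_L(y-x))I(x\in\Gamma_N)$. Its hypothesis holds by
\eqref{mono}. The two parts of the lemma and \eqref{L} yield
\begin{equation}\label{R}
\max_{x\in\Gamma_N}|R(x)|\leq\frac\vare3t_N\quad\text{for all large }N,
\quad\Pb\text{-a.s.}
\end{equation}

Finally, let $x^*$ be the lexicographically first maximizer of $Y$ on
$\Gamma_N$. For fixed $\eta$ it is a function of $\xi$, so it is independent
of $h$. Thus $E^{\mu_N}[h(x^*)^2]\leq G^*$, and for every $\eta$,
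\begin{equation}\label{h}
\mu_N\Bigl(|h(x^*)|>\frac\vare3t_N\Bigr)\leq\frac{9G^*}{\vare^2t_N^2}\to0 .
\end{equation}

Evaluate \eqref{dec} at $x^*$. By \eqref{Y}, \eqref{R} and \eqref{h}, for
$\Pb$-almost every $\eta$ the inequality
\[
\phi(x^*)+m_N^\eta(x^*)\geq\Bigl(b-\frac{2\vare}3\Bigr)t_N=(M^*-\vare)t_N
\]
holds with $\mu_N$-probability tending to $1$. This proves \eqref{lower}.
\qed

\subsection{Upper bound of the maximum}

By \eqref{M2} and continuity, we can choose $a>s$, $a'>\sigma(G^*)$ and
$\delta>0$ such that $B=\|(a',\,a\|g\|_q)\|_q$ satisfies
\begin{equation}\label{B}
B(d+\delta)^{1/\alpha}+\delta\leq M^*+\vare .
\end{equation}
Apply Lemma \ref{lem:key} with these $a$ and $\delta$, with $k=g$ and with
$K_N=G_N$. Together with \eqref{holder} in $\mathbb{R}^2$, it shows that
$\Pb$-a.s., for all large $N$ and every $x\in\Lambda_N$,
\[
\phi(x)+m_N^\eta(x)\leq|\phi(x)|+a\|g\|_qW(x)+\delta t_N
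\leq B\Bigl\{\bigl(|\phi(x)|/a'\bigr)^\alpha+W(x)^\alpha\Bigr\}^{1/\alpha}
+\delta t_N .
\]
If the left-hand side exceeds $(M^*+\vare)t_N$, then by \eqref{B} the
expression in braces exceeds $(d+\delta)\log N$. Under $\mu_N$, the variable
$\phi(x)$ is centered Gaussian with variance at most $G^*$. So
\eqref{moment}, applied to $\mathcal N(0,G^*)$, gives
$E^{\mu_N}[e^{(|\phi(x)|/a')^\alpha}]\leq C$. By a union bound, Markov's
inequality and Lemma \ref{lem:key} $(i)$, we obtain, $\Pb$-a.s.\ for all
large $N$,
\[
\mu_N^\eta\Bigl(\max_{x\in\Lambda_N}\phi(x)>(M^*+\vare)t_N\Bigr)
\leq CN^{-d-\delta}\sum_{x\in\Lambda_N}e^{W(x)^\alpha}
\leq N^{-\delta+o(1)}.
\]
This proves \eqref{upper}. \qed

\begin{remark}
In \cite{S} the Borel--Cantelli lemma is applied to the large values of
$m_N^\eta(x)$ over all pairs $(N,x)$. The sum over $N$ replaces $d$ by $d+1$
in the almost sure bound on $\max_xm_N^\eta(x)$, and this causes the
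restriction on \eqref{upper}; see \cite[Remark 3.1]{S}. In our proof only the
negligible part $S_N(x)$ requires a sum over $N$. The large values are
carried by $W(x)$, which is the same in every volume, so each site is counted
once.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} F. Aurzada, Large deviations for infinite weighted sums of
stretched exponential random variables, arXiv:1907.07386.

\bibitem{BG} D. Bertacchi and G. Giacomin, Enhanced interface repulsion from
quenched hard-wall randomness, {\it Probab. Theory Related Fields} {\bf 124}
(2002), 487--516.

\bibitem{BDZ} E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Recursions and
tightness for the maximum of the discrete, two dimensional Gaussian free
field, {\it Electron. Commun. Probab.} {\bf 16} (2011), 114--119;
arXiv:1005.5417.

\bibitem{CCH} A. Chiarini, A. Cipriani and R. S. Hazra, Extremes of the
supercritical Gaussian free field, {\it ALEA Lat. Am. J. Probab. Math. Stat.}
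{\bf 13} (2016), 711--724.

\bibitem{DHP} P. Dario, M. Harel and R. Peled, Random-field random surfaces,
{\it Probab. Theory Related Fields} {\bf 186} (2023), 91--158.

\bibitem{GRR} N. Gantert, K. Ramanan and F. Rembart, Large deviations for
weighted sums of stretched exponential random variables, {\it Electron.
Commun. Probab.} {\bf 19} (2014); arXiv:1401.4577.

\bibitem{GK} E. D. Gluskin and S. Kwapie\'n, Tail and moment estimates for
sums of independent random variables with logarithmically concave tails,
{\it Studia Math.} {\bf 114} (1995), 303--309.

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random
variables, {\it J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem{L} G. F. Lawler, {\it Intersections of Random Walks}, Birkh\"auser,
Boston, 1991.

\bibitem{MS} S. J. Montgomery-Smith, The distribution of Rademacher sums,
{\it Proc. Amer. Math. Soc.} {\bf 109} (1990), 517--522.

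\bibitem{R} H. Rootz\'en, Extreme value theory for moving average processes,
{\it Ann. Probab.} {\bf 14} (1986), 612--652.

\bibitem{S} H. Sakagawa, Maximum of the Gaussian interface model in random
external fields, arXiv:2307.12583.

\end{thebibliography}

\end{document}
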